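\documentclass[12pt, a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\lip}{\operatorname{lip}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\abs}[1]{\lvert #1\rvert}
\let\leq\leqslant
\let\geq\geqslant

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[A characterization of sets where $\lip f$ is infinite]{A characterization of the sets\\ where $\lip f$ is infinite}
\author{Claude}
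\date{Autonomous unpublished manuscript}

\begin{abstract}
The little Lipschitz constant of $f\colon\R\to\R$ at a point $x$ is
\[
\lip f(x)=\liminf_{r\to0_+}\sup_{\abs{y-x}<r}\frac{\abs{f(y)-f(x)}}{r},
\]
and $\Lip f(x)$ is the corresponding upper limit. We prove that every $F_{\sigma\delta}$ subset of $\R$ is the set where $\lip f$ is infinite for some continuous $f$, as conjectured by Buczolich, Hanson, Rmoutil and Z\"urcher. More generally, we determine all possible pairs $(\{\lip f=\infty\},\{\Lip f=\infty\})$, both for continuous and for monotone continuous functions. In $\R^d$, $d\geq2$, the analogue of the conjecture holds for sets of locally finite length, but fails for a countable union of lines.
\end{abstract}
\maketitle

\section{Introduction}

The differentiability theorem of H.~Rademacher \cite{Rademacher} does not need the full strength of the Lipschitz condition. As W.~Stepanov \cite{Stepanoff} discovered, a pointwise bound on the difference quotients is enough. Such a bound may be required at all small scales, or only along some sequence of scales, and this leads to two different quantities.

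\begin{definition}
For a real-valued function $f$ on a metric space $X$ and $x\in X$, put
\begin{align*}
\lip f(x)&=\liminf_{r\to0_+}\sup_{y\in B(x,r)}\frac{\abs{f(y)-f(x)}}{r},\\
\Lip f(x)&=\limsup_{r\to0_+}\sup_{y\in B(x,r)}\frac{\abs{f(y)-f(x)}}{r}.
\end{align*}
We write $l_f^\infty=\{x\colon\lip f(x)=\infty\}$ and $L_f^\infty=\{x\colon\Lip f(x)=\infty\}$.
\end{definition}

Stepanov's theorem says that a function on $\R^d$ is differentiable almost everywhere outside $L_f^\infty$. Z.~Balogh and M.~Cs\"ornyei \cite{BC} showed that $L_f^\infty$ cannot be replaced by $l_f^\infty$ here. They also proved that a continuous $f\colon\R\to\R$ with countable $l_f^\infty$ is differentiable on a subset of positive measure of every interval.

Our subject is the structure of these sets. An early result of this kind is due to V.~Jarn\'\i k \cite{Jarnik}: every $G_\delta$ null set is the set where some nondecreasing continuous function has infinite derivative, all Dini derivatives being finite elsewhere. Z.~Buczolich, B.~Hanson, M.~Rmoutil and T.~Z\"urcher \cite{BHRZ} proved that, for continuous $f\colon\R\to\R$, the sets $L_f^\infty$ are exactly the $G_\delta$ sets and that $l_f^\infty$ is always $F_{\sigma\delta}$. They conjectured that every $F_{\sigma\delta}$ set occurs as $l_f^\infty$, and verified this for $F_\sigma$ sets and for $G_\delta$ sets. Rmoutil and Z\"urcher \cite{RZ} then settled the case of $F_{\sigma\delta}$ sets $A$ of measure zero, by constructing a nondecreasing absolutely continuous $f$ with $l_f^\infty=A$ and $f'=\infty$ on $A$. To our knowledge, the conjecture has remained open beyond these cases. We prove it in full, and we prescribe $L_f^\infty$ at the same time.

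Two further lines of work are close to ours. Hanson \cite[Theorems 1.2 and 1.3]{Hanson} described $L_f^\infty$ under the assumption that $l_f^\infty=\emptyset$. For continuous functions one obtains exactly the $G_\delta$ sets that have full measure in no interval, and for monotone continuous functions exactly the $G_\delta$ null sets. (His functions moreover satisfy $\lip f=0$ on $L_f^\infty$, a refinement we do not pursue.) O.~Maslyuchenko and Z.~W\'ojcicki \cite{MW1,MW2} realized open sets and closed sets as $l_f^\infty$ in a class of metric spaces that includes the normed spaces. We show that the line is special: already in the plane, some $F_\sigma$ sets cannot be realized.

\section{The main results and the ideas behind their proofs}

\begin{theorem}[main result]\label{T:main}
For sets $A,G\subseteq\R$, the following are equivalent.
\begin{enumerate}[(a)]
\item There is a continuous $f\colon\R\to\R$ with $l_f^\infty=A$ and $L_f^\infty=G$.
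\item $A$ is $F_{\sigma\delta}$, $G$ is $G_\delta$, $A\subseteq G$, and $A\cap I$ is uncountable for every interval $I$ with $\abs{I\setminus G}=0$.
\end{enumerate}
\end{theorem}

Every $F_{\sigma\delta}$ set $A$ admits a set $G$ as in (b), so the conjecture follows.

\begin{corollary}\label{C:conj}
A set $A\subseteq\R$ equals $l_f^\infty$ for some continuous $f\colon\R\to\R$ if and only if $A$ is $F_{\sigma\delta}$.
\end{corollary}

The monotone counterpart contains the main theorem of \cite{RZ}, because every null set lies in a $G_\delta$ null set. Our proof does not use that theorem.

\begin{theorem}\label{T:monotone}
Let $A\subseteq G\subseteq\R$, where $A$ is $F_{\sigma\delta}$ and $G$ is a $G_\delta$ null set. Then there is a nondecreasing absolutely continuous $f\colon\R\to[0,1]$ such that $l_f^\infty=A$, $L_f^\infty=G$, and $f'=\infty$ on $A$. Conversely, for every monotone continuous $f$, the pair $(l_f^\infty,L_f^\infty)$ is of this form.
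\end{theorem}

Let $\Gamma_d$ be the set of points of $\R^d$ with at least $d-1$ rational coordinates. It is a countable union of lines parallel to the axes, and $\Gamma_1=\R$.

\begin{theorem}\label{T:counter}
If $d\geq2$, no continuous $f\colon\R^d\to\R$ satisfies $l_f^\infty=\Gamma_d$.
\end{theorem}

\begin{theorem}\label{T:metric}
Let $A$ be an $F_{\sigma\delta}$ subset of a metric space $X$. In each of the following cases, $A=l_f^\infty$ for some continuous $f\colon X\to\R$.
\begin{enumerate}[(a)]
\item $X=\R^d$ with $d\geq2$, and $A$ has locally finite $\HH^1$ measure.
\item $X$ has no isolated points, and $A$ is nowhere dense or $\HH^1(A)=0$.
\end{enumerate}
\end{theorem}

By Theorem~\ref{T:counter}, ``locally finite'' cannot be weakened to ``$\sigma$-finite'', nor ``nowhere dense'' to ``meagre''. Note also that $\Q\times\R$ and $\R\times\Q$ are both of the form $l_f^\infty$, with $f$ depending on one variable, whereas their union $\Gamma_2$ is not. We do not obtain a characterization of the sets $l_f^\infty$ in $\R^d$ for $d\geq2$.

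\medskip

We now describe the proofs. In \cite{RZ}, the set $A$ is represented by a tree of compact sets, and each of them contributes a summand to $f$. We instead encode $A$ by a slowly varying function $\phi(x,t)$ which tends to infinity with $t$ exactly when $x\in A$. We then build a function whose slope near $x$, at stage $n$, is about $\pm\phi(x,n)$.

To do this we must be able to \emph{lower} a slope, and the surplus increment has to go somewhere. Condition (b) of Theorem~\ref{T:main} provides room for it in every interval. There is either a set of positive measure outside $G$, which can carry the surplus in a Lipschitz way, or a Cantor set inside $A$, on which infinite steepness is just what we want. The points of these carriers need no further attention. On the remaining intervals the function is affine with the desired slope, and we repeat the procedure.

The framework of this construction has precedents. Confining all later changes to a thin envelope over an interval, so that the distance to the endpoints is a good radius for $\lip$, is a device from \cite{BHRZ} and \cite{Hanson}. Zigzags, and moving the growth to the complement of $G$, appear in \cite{Hanson}. What we add is the use of Cantor subsets of $A$ as carriers and the steering of the slopes by $\phi$, together with a lower bound valid at all intermediate scales. For Theorem~\ref{T:monotone} we combine $\phi$ with rapidly thinning open sets, as used in \cite{Jarnik,Hanson,RZ}.

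Theorem~\ref{T:counter} rests on the rising sun argument of F.~Riesz. On a steep segment we find a point at which $f$ is steep at all smaller scales, and close to that point we find a much steeper segment. This can be repeated while escaping from any countable family of coordinate hyperplanes. Passing between nearby lines of a dense family is reminiscent of D.~Preiss's search for points of differentiability \cite{Preiss}. For $d=1$ the same argument gives the necessity of the last condition in Theorem~\ref{T:main}(b), which is essentially the result of \cite{BC} quoted above.

For Theorem~\ref{T:metric} we work with separated nets, as do \cite{MW1,MW2}, but we add a bump only where the function built so far is too flat. Its height is read from $\phi$, and the time variable of $\phi$ advances only near the places where bumps are added.

\section{Preliminaries}

Intervals are nondegenerate, $\N=\{1,2,\dots\}$, and $\abs{E}$ is the Lebesgue measure of $E\subseteq\R$. The complement of $E$ is $E^c$. The metric of a general space is denoted by $\rho$, open and closed balls by $B(x,r)$ and $\overline B(x,r)$, and $\dist(x,\emptyset)=\infty$. The one-dimensional Hausdorff measure $\HH^1$ is normalized to agree with Lebesgue outer measure on $\R$.

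We write $\osc(f,E)=\sup_{y,z\in E}\abs{f(y)-f(z)}$. Since
\[
\tfrac12\osc(f,B(x,r))\leq\sup_{y\in B(x,r)}\abs{f(y)-f(x)}\leq\osc(f,B(x,r)),
\]
the finiteness of $\lip f(x)$ and $\Lip f(x)$ is decided by the lower and upper limit of $\osc(f,B(x,r))/r$. Closed balls may be used equally well. If $\Lip h(x)<\infty$, then adding $h$ to $f$ affects the finiteness of neither $\lip f(x)$ nor $\Lip f(x)$.

We shall use three known facts.
\begin{enumerate}[(F1)]
\item If $f\colon\R\to\R$ is continuous, then $l_f^\infty$ is $F_{\sigma\delta}$ and $L_f^\infty$ is $G_\delta$; see \cite[Lemma~2.4]{BHRZ}.
\item Every uncountable Borel subset of $\R$ contains a nonempty compact perfect set; see \cite[Theorem~13.6]{Kechris}.
\item If $p\colon[a,b]\to\R$ is continuous and $\Lip p<\infty$ on a null set $N$, then $p(N)$ is null. Indeed, $N$ is a countable union of sets on which $p$ is Lipschitz.
\end{enumerate}

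The Borel class of $A$ enters our constructions through the next lemma. It is a quantitative variant of the classical description, due to H.~Hahn and W.~Sierpi\'nski, of $F_{\sigma\delta}$ sets by sequences of continuous functions; see \cite{Sierpinski}.

\begin{lemma}\label{L:phi}
Let $A$ be an $F_{\sigma\delta}$ subset of a metric space $X$. There is a function $\phi\colon X\times[0,\infty)\to[1,\infty)$ such that, for all $x,y\in X$ and $s,t\geq0$,
\begin{enumerate}[(i)]
\item $\phi(x,t)\leq1+t$ and $\abs{\phi(x,t)-\phi(x,s)}\leq\abs{t-s}$;
\item $\abs{\phi(x,t)-\phi(y,t)}\leq4t^2\rho(x,y)$;
\item $x\in A$ if and only if $\lim_{t\to\infty}\phi(x,t)=\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $A=\bigcap_{m\in\N}\bigcup_{j\in\N}F_{m,j}$ with closed sets $F_{m,j}\subseteq F_{m,j+1}$. Put
\[
\tau_{m,j}(x)=j+\frac1{\dist(x,F_{m,j})}\in[j,\infty],
\]
so that $\tau_{m,j}(x)=\infty$ exactly when $x\in F_{m,j}$. Define
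\[
\phi(x,t)=\min\Bigl\{1+t,\ \inf_{m,j\in\N}\bigl(m+\abs{t-\tau_{m,j}(x)}\bigr)\Bigr\}.
\]
Then (i) is clear. The value $\phi(x,t)$ does not change if each $\tau_{m,j}(x)$ is replaced by $\min\{\tau_{m,j}(x),2t\}$, because the affected terms are at least $1+t$ both before and after the replacement. The function $u\mapsto\min\{j+1/u,2t\}$ is $4t^2$-Lipschitz on $[0,\infty)$, and (ii) follows.

If $x\notin A$, there is $m$ such that $\tau_{m,j}(x)$ is finite for all $j$. These numbers tend to infinity with $j$, and $\phi(x,\tau_{m,j}(x))\leq m$. If $x\in A$ and $M\in\N$, only finitely many of the numbers $\tau_{m,j}(x)$ with $m\leq M$ are finite. Hence $\phi(x,t)\geq M$ for all large $t$.
\end{proof}

By (i) and (iii), if $x\notin A$, then $\phi(x,n)$ is bounded along some sequence of even integers $n\to\infty$. Since $4n^2\leq4^n$ for $n\in\N$, property (ii) gives, for $X=\R$ and any interval $I$,
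\begin{equation}\label{E:inf}
\phi(x,n)-1\leq\inf_{y\in I}\phi(y,n)\leq\phi(x,n)\quad\text{if }x\in I\text{ and }\abs I\leq4^{-n}.
\end{equation}

\section{Proofs}

The first three lemmas contain the construction for Theorem~\ref{T:main}. In them, $A$ and $G$ are fixed sets satisfying condition (b) of that theorem.

\begin{definition}
A function $g$ defined near $x\in\R$ is \emph{correct at $x$} if either $x\in A$ and $\lip g(x)=\infty$, or $x\notin G$ and $\Lip g(x)<\infty$.
\end{definition}

Correctness at $x$ is preserved when we multiply by a nonzero constant or add a function with finite $\Lip$ at $x$.

\begin{lemma}\label{L:step}
For every open interval $V$ there are a nonempty compact set $K\subseteq V$ and a continuous nondecreasing $\sigma\colon\R\to[0,1]$ such that $\sigma(\min K)=0$, $\sigma(\max K)=1$, $\sigma$ is constant on each component of $K^c$, and $\sigma$ is correct at every point of $K$.
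\end{lemma}

\begin{proof}
If $\abs{V\setminus G}>0$, take a compact $K\subseteq V\setminus G$ of positive measure and the Lipschitz function $\sigma(x)=\abs{K\cap(-\infty,x]}/\abs K$.

Otherwise $A\cap V$ is uncountable, so by (F2) it contains a nonempty compact perfect set $P$. Choose recursively compact intervals $Q_w$, for $w\in\{0,1\}^k$ and $k\geq0$, such that $\abs{Q_w}\leq4^{-k}$, the interior of $Q_w$ meets $P$, and $Q_{w0}$, $Q_{w1}$ are disjoint subintervals of $Q_w$. Then
\[
K=\bigcap_{k\geq0}\ \bigcup_{w\in\{0,1\}^k}Q_w\subseteq P.
\]
Let $\mu$ be the nonatomic probability measure on $K$ with $\mu(Q_w)=2^{-k}$ for $w\in\{0,1\}^k$, and let $\sigma(x)=\mu((-\infty,x])$. If $x\in K$ and $4^{-k}<r\leq4^{1-k}$, then $B(x,r)$ contains some $Q_w$ with $w\in\{0,1\}^k$. Therefore $\osc(\sigma,B(x,r))\geq2^{-k}\geq\sqrt r/2$, and $\lip\sigma(x)=\infty$.
\end{proof}

The next lemma changes a slope $s$ into $\pm m$. Property (iv) says that no scale becomes much flatter than both the old and the new slope.

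\begin{lemma}\label{L:refine}
Let $I$ be an open interval, possibly unbounded, and let $\ell$ be an affine function with slope $s$. Let $m,N,\eta>0$ and let $\delta\colon I\to(0,\infty)$ be continuous. Then there are a continuous $g\colon I\to\R$ and a relatively closed set $K\subseteq I$ such that
\begin{enumerate}[(i)]
\item $\abs{g-\ell}\leq\delta$ on $I$;
\item each component of $I\setminus K$ has length at most $\eta$, and $g$ is affine on it with slope $m$ or $-m$;
\item $g$ is correct at every point of $K$;
\item $\osc(g,V)\geq\frac15\min\{\abs s,m\}\abs V$ for every compact interval $V\subseteq I$;
\item every point of $I$ lies in a compact interval $J$ with endpoints in $K$ such that $\abs J\leq\eta$ and $\osc(g,J)\geq N\abs J$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $H=\abs s+m+N$. As $\delta$ is positive and continuous, there is a strictly increasing sequence $(t_j)_{j\in\Z}$ in $I$, tending to the two ends of $I$, such that each $T=[t_j,t_{j+3}]$ satisfies
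\begin{equation}\label{E:fine}
\abs T\leq\eta\quad\text{and}\quad(H+\abs s)\abs T\leq\min_T\delta.
\end{equation}
Apply Lemma~\ref{L:step} in $(t_j,t_{j+1})$ to obtain $K_j$ and $\sigma_j$. The set $K=\bigcup_jK_j$ is relatively closed in $I$. Let $a_j=\min K_j$ and $J_i=[a_{2i},a_{2i+2}]$. Since $J_i\subseteq[t_{2i},t_{2i+3}]$, the inequalities \eqref{E:fine} also hold for $T=J_i$. Define
\[
g(a_{2i})=\ell(a_{2i}),\qquad g(a_{2i+1})=\ell(a_{2i})+H\abs{J_i}.
\]
Both $g(a_{2i+1})-g(a_{2i})$ and $g(a_{2i+1})-g(a_{2i+2})$ are at least $(H-\abs s)\abs{J_i}$, which exceeds $m\abs{J_i}$. Hence there are constants $c_j>0$ such that the formula
\[
g(x)=g(a_j)+(-1)^j\bigl(m(x-a_j)+c_j\sigma_j(x)\bigr),\qquad x\in[a_j,a_{j+1}],
\]
agrees with the prescribed values at both endpoints. This defines a continuous function on $I$. It is monotone on each $[a_j,a_{j+1}]$, and
\begin{equation}\label{E:expand}
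\abs{g(u)-g(v)}\geq m\abs{u-v}\qquad\text{for }u,v\in[a_j,a_{j+1}].
\end{equation}

On $J_i$ we have $-\abs s\abs{J_i}\leq g-\ell\leq(H+\abs s)\abs{J_i}$, which gives (i). Property (ii) is immediate, and (v) holds with the intervals $J_i$. On the neighbourhood $(\max K_{j-1},a_{j+1})$ of $K_j$, the function $g-(-1)^jc_j\sigma_j$ is continuous and consists of two affine pieces. This gives (iii).

To prove (iv), call the points $a_{2i}$ \emph{nodes}. If $V$ contains two nodes at distance at least $\abs V/5$, then $\osc(g,V)\geq\abs s\abs V/5$, because $g=\ell$ at the nodes. Otherwise, remove from $V$ the convex hull of the nodes that it contains, if there are any. What remains has measure at least $4\abs V/5$ and is covered by two of the intervals $J_i$, hence by four of the intervals $[a_j,a_{j+1}]$. One of these meets $V$ in an interval of length at least $\abs V/5$, and \eqref{E:expand} applies.
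\end{proof}

\begin{lemma}\label{L:construct}
There is a continuous $f\colon\R\to\R$ with $l_f^\infty=A$ and $L_f^\infty=G$.
\end{lemma}

\begin{proof}
Write $G=\bigcap_{n\in\N}O_n$ with $O_n$ open, and take $\phi$ from Lemma~\ref{L:phi}. We construct closed sets $Z_0\subseteq Z_1\subseteq\dotsb$ and continuous functions $f_n\colon\R\to\R$. The components of $Z_n^c$ will be called \emph{$n$-cells}, and we write $\Delta_n(x)=\min\{1,\dist(x,Z_n)\}$. At each stage, $f_n$ will be affine on every $n$-cell and correct at every point of $Z_n$.

Start with $Z_0=\emptyset$ and $f_0=0$. Given $Z_n$ and $f_n$, apply Lemma~\ref{L:refine} to each $n$-cell $I$ with $\ell=f_n|_I$ and
\[
m=m(I)=\inf_{y\in I}\phi(y,n),\quad N=n+1,\quad\eta=4^{-n-1},\quad\delta=2^{-n-1}\Delta_n.
\]
Denote the resulting function and set by $g_I$ and $K_I$. Let $f_{n+1}=g_I$ on each $n$-cell $I$, let $f_{n+1}=f_n$ on $Z_n$, and put
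\[
Z_{n+1}=Z_n\cup\bigcup_IK_I\cup O_{n+1}^c.
\]
The complement of $Z_{n+1}$ is the open set $O_{n+1}\cap\bigcup_I(I\setminus K_I)$. Each $(n+1)$-cell has length at most $4^{-n-1}$, and if it lies in the $n$-cell $I$, then $f_{n+1}$ is affine on it with slope $\pm m(I)$. Moreover,
\begin{equation}\label{E:increment}
\abs{f_{n+1}-f_n}\leq2^{-n-1}\Delta_n\quad\text{on }\R.
\end{equation}
This shows that $f_{n+1}$ is continuous and correct at the points of $Z_n$. It is continuous on the $n$-cells, and correct on the sets $K_I$, by Lemma~\ref{L:refine}. Any other point of $Z_{n+1}$ lies outside $G$ and has a neighbourhood on which $f_{n+1}$ is affine, so $f_{n+1}$ is correct there too. The recursion is complete.

By \eqref{E:increment}, the functions $f_n$ converge uniformly to a continuous $f$, and $\abs{f-f_n}\leq\Delta_n$, as the sequence $(\Delta_n)$ is nonincreasing. Consequently $f$ is correct at every point of $\bigcup_nZ_n$. Such a point therefore belongs either to all four sets $A$, $G$, $l_f^\infty$, $L_f^\infty$ or to none of them. The same estimate shows that, for compact intervals $V$,
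\begin{equation}\label{E:transfer}
\abs{\osc(f,V)-\osc(f_n,V)}\leq2\abs V\quad\text{if }V\cap Z_n\neq\emptyset.
\end{equation}

Now fix $x\notin\bigcup_nZ_n$. Then $x\in G$. Let $I_n$ be the $n$-cell containing $x$ and put $m_n=m(I_n)$. By \eqref{E:inf}, $\phi(x,n)-1\leq m_n\leq\phi(x,n)$ for $n\geq1$.
\medskip

\emph{Claim 1:} $\Lip f(x)=\infty$.

By Lemma~\ref{L:refine}(v), for each $n$ the point $x$ lies in a compact interval $J$ with endpoints in $Z_{n+1}$ such that $\abs J\leq4^{-n-1}$ and $\osc(f_{n+1},J)\geq(n+1)\abs J$. By \eqref{E:transfer}, $\osc(f,\overline B(x,\abs J))\geq(n-1)\abs J$.
\medskip

\emph{Claim 2:} If $x\notin A$, then $\lip f(x)<\infty$.

Let $r_n=\dist(x,Z_{n+1})\in(0,4^{-n-1}]$. The interval $V=\overline B(x,r_n)$ meets $Z_{n+1}$, and $f_{n+1}$ is affine on it with slope $\pm m_n$. By \eqref{E:transfer}, $\osc(f,V)\leq2(m_n+2)r_n$. As $x\notin A$, the sequence $(m_n)$ has a bounded subsequence.
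\medskip

\emph{Claim 3:} If $x\in A$, then $\lip f(x)=\infty$.

For $r>0$ let $V=\overline B(x,r)$, and let $n=n(r)$ be the largest index with $V\subseteq I_n$. It exists because $\abs{I_n}\to0$, and $n(r)\to\infty$ as $r\to0$ because the cells are open. Let $r$ be so small that $n\geq1$. The slope of $f_n$ on $I_n$ is $\pm m_{n-1}$, and $V$ meets $Z_{n+1}$. Lemma~\ref{L:refine}(iv) and \eqref{E:transfer} yield
\[
\osc(f,V)\geq\bigl(\tfrac15\min\{m_{n-1},m_n\}-2\bigr)\abs V.
\]
As $x\in A$, we have $m_n\to\infty$. This proves the claim and the lemma.
\end{proof}

The next two lemmas go in the opposite direction: they produce points at which $\lip f$ is forced to be infinite.

\begin{lemma}\label{L:sun}
Let $h\colon[a,b]\to\R$ be continuous, and suppose that $M>0$, $\delta\geq b-a$ and $\abs{h(b)-h(a)}\geq3M\delta$. Let $N\subseteq[a,b]$ be a null set on which $\Lip h<\infty$. Then there are infinitely many $t\in[a,b]\setminus N$ such that
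\[
\osc\bigl(h,[t,t+r]\cap[a,b]\bigr)\geq Mr\qquad\text{for all }r\in(0,\delta].
\]
\end{lemma}

\begin{proof}
We may assume $h(b)>h(a)$. The function $p(s)=h(s)-Ms$ satisfies $p(b)-p(a)\geq2M\delta$. For $c\in(p(a),p(b)-M\delta)$, let $t_c=\max p^{-1}(c)$. Then $p>c$ on $(t_c,b]$, so $h(t_c+r)-h(t_c)\geq Mr$ for $0<r\leq b-t_c$. If $b-t_c<r\leq\delta$, we use instead
\[
h(b)-h(t_c)\geq p(b)-c\geq M\delta\geq Mr.
\]
The points $t_c$ are distinct, and by (F3), $t_c\notin N$ for almost every $c$.
\end{proof}

\begin{lemma}\label{L:escape}
Let $d\geq1$, let $W\subseteq\R^d$ be nonempty and open, and let $f\colon\R^d\to\R$ be continuous. Suppose that $\Lip f=\infty$ at $\HH^1$-almost every point of $W\cap\Gamma_d$. Then, for every countable $D\subseteq\R$, there is a point of $W\cap l_f^\infty$ none of whose coordinates belongs to $D$.
\end{lemma}

\begin{proof}
Let $D\subseteq\{q_1,q_2,\dots\}$. Let $P_k$ be the closed set of points having a coordinate in $\{q_1,\dots,q_k\}$, with $P_0=\emptyset$. We construct points $x_k\in(W\cap L_f^\infty)\setminus P_k$ and numbers $\delta_k>0$ such that, for $k\geq0$,
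\begin{gather}
\osc(f,\overline B(x_k,r))\geq kr\qquad\text{for }0<r\leq\delta_k,\label{E:steep}\\
\delta_{k+1}\leq\tfrac12\delta_k,\quad\abs{x_{k+1}-x_k}\leq2\delta_{k+1},\quad\overline B(x_k,4\delta_{k+1})\subseteq W\setminus P_k.\label{E:nest}
\end{gather}
Start with any $x_0\in W\cap L_f^\infty$ and $\delta_0=1$.

Suppose $x_k$ and $\delta_k$ are given. Since $\Lip f(x_k)=\infty$, there is $y\neq x_k$ such that $\delta_{k+1}=\abs{y-x_k}$ satisfies the first and the last condition in \eqref{E:nest}, and
\[
\abs{f(y)-f(x_k)}>3d(k+1)\delta_{k+1}.
\]
Move from $x_k$ to $y$ by changing one coordinate at a time. One of the moves runs along a segment $S\subseteq\overline B(x_k,\delta_{k+1})$, parallel to an axis and of length at most $\delta_{k+1}$, such that the values of $f$ at its endpoints differ by more than $3(k+1)\delta_{k+1}$. This inequality survives small translations of $S$. We may therefore assume that $S\subseteq B(x_k,2\delta_{k+1})$ and that the $d-1$ constant coordinates of $S$ lie in $\Q\setminus\{q_1,\dots,q_{k+1}\}$.

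Now $S\subseteq W\cap\Gamma_d$, and $S\cap P_{k+1}$ is finite. Apply Lemma~\ref{L:sun} to $f|_S$, parametrized by length, with $M=k+1$, $\delta=\delta_{k+1}$ and $N$ corresponding to $S\setminus L_f^\infty$. We obtain a point $x_{k+1}\in(S\cap L_f^\infty)\setminus P_{k+1}$ satisfying \eqref{E:steep} with $k+1$ in place of $k$.

By \eqref{E:nest}, the points $x_k$ converge to some $x$ with $\abs{x-x_k}\leq4\delta_{k+1}$ for all $k$. Thus $x\in W\setminus\bigcup_kP_k$. If $8\delta_{k+1}\leq r\leq8\delta_k$, then $B(x,r)\supseteq\overline B(x_k,r/8)$, so $\osc(f,B(x,r))\geq kr/8$ by \eqref{E:steep}. Hence $\lip f(x)=\infty$.
\end{proof}

Our last lemma is the construction in metric spaces.

\begin{lemma}\label{L:bumps}
Let $A$ be an $F_{\sigma\delta}$ subset of a metric space $X$. Suppose that for every nonempty open $V\subseteq X$ there is a function $b\colon X\to[0,1]$ which vanishes outside $V$, takes both values $0$ and $1$ in $V$, and satisfies $\Lip b<\infty$ on $X$ and $\Lip b=0$ on $A$. Then $A=l_f^\infty$ for some continuous $f\colon X\to\R$.
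\end{lemma}

\begin{proof}
Take $\phi$ from Lemma~\ref{L:phi}. For $k\in\N$ let $r_k=100^{-k}$, and let $N_k\subseteq X$ be a maximal set whose points have mutual distances at least $r_k$. The balls $B(z,r_k)$, $z\in N_k$, cover $X$. For $z\in N_k$, let $b_{k,z}$ be a function as in the hypothesis for $V=B(z,r_k/4)$.

We define functions $f_k$ and $t_k$ on $X$ recursively, starting from $f_1=t_1=0$. Given $f_k$ and $t_k$, put
\begin{align*}
m_k(x)&=\phi(x,t_k(x)),\\
S_k&=\{z\in N_k\colon\osc(f_k,B(z,4r_k))\leq m_k(z)r_k\},\\
g_k&=\sum_{z\in S_k}2m_k(z)r_k\,b_{k,z},\\
\theta_k(x)&=\min\bigl\{1,\max\{0,3-\dist(x,S_k)/r_k\}\bigr\},
\end{align*}
and let $f_{k+1}=f_k+g_k$ and $t_{k+1}=t_k+\theta_k$. A ball of radius $r_k/4$ meets at most one of the balls $B(z,r_k/4)$, $z\in N_k$. Hence each $f_k$ is continuous, with $\Lip f_k<\infty$ on $X$ and $\Lip f_k=0$ on $A$.

We have $0\leq t_k\leq k-1$, so $1\leq m_k\leq k$; moreover $\abs{m_{k+1}-m_k}\leq1$. As $\theta_j$ is $100^j$-Lipschitz, $m_k$ is Lipschitz with constant $4k^2+\sum_{j<k}100^j\leq1/(10r_k)$. Since $m_k\geq1$, it follows that
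\begin{equation}\label{E:slow}
m_k(y)\leq2m_k(x)\qquad\text{whenever }\rho(x,y)\leq10r_k.
\end{equation}
In particular $0\leq g_k\leq4m_kr_k$, so the functions $f_k$ converge uniformly to a continuous $f$. Using $m_{k+i}\leq(1+i)m_k$, we get
\[
0\leq f-f_{k+1}\leq4m_kr_k\sum_{i\geq1}(1+i)100^{-i}\leq\tfrac1{10}m_kr_k,
\]
and so $0\leq f-f_k\leq5m_kr_k$. By \eqref{E:slow}, for every $x\in X$,
\begin{equation}\label{E:tails}
\begin{aligned}
\osc(f-f_{k+1},B(x,10r_k))&\leq\tfrac15m_k(x)r_k,\\
\osc(f-f_k,B(x,10r_k))&\leq10m_k(x)r_k.
\end{aligned}
\end{equation}

\emph{Claim 1:} For all $x$ and $k$, $\osc(f,B(x,10r_k))\geq\frac3{10}m_k(x)r_k$.

If some $z\in S_k$ lies in $B(x,6r_k)$, then on $B(z,r_k/4)$ the oscillation of $g_k$ is $2m_k(z)r_k$ and that of $f_k$ is at most $m_k(z)r_k$. If there is no such point, then $g_k=0$ on $B(x,5r_k)$. In this case take $z\in N_k\cap B(x,r_k)$; as $z\notin S_k$, we have $\osc(f_{k+1},B(z,4r_k))>m_k(z)r_k$. In both cases,
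\[
\osc(f_{k+1},B(x,10r_k))\geq m_k(z)r_k\geq\tfrac12m_k(x)r_k,
\]
and the claim follows from \eqref{E:tails}.
\medskip

\emph{Claim 2:} If $\theta_k(x)>0$, then $\osc(f,B(x,r_k))\leq12m_k(x)r_k$.

There is $z\in S_k$ with $\rho(x,z)<3r_k$, and so $B(x,r_k)\subseteq B(z,4r_k)$. It suffices to combine the definition of $S_k$ with \eqref{E:slow} and \eqref{E:tails}.
\medskip

Fix $x\in X$. The sequence $(t_k(x))$ is nondecreasing. Suppose first that it tends to infinity. If $x\in A$, then $m_k(x)\to\infty$, and Claim~1 gives $\lip f(x)=\infty$, because the ratio $r_k/r_{k+1}$ is constant. If $x\notin A$, there is $C$ such that $\phi(x,s)\leq C$ for arbitrarily large $s$. For such an $s$, choose $k$ with $t_k(x)\leq s<t_{k+1}(x)$. Then $k\geq s$, $\theta_k(x)>0$ and $m_k(x)\leq C+1$. By Claim~2, $\lip f(x)<\infty$.

Suppose now that $(t_k(x))$ is bounded. Then $(m_k(x))$ is bounded, and there is $k_0$ such that $\theta_k(x)<1$ for $k\geq k_0$. For these $k$ we have $\dist(x,S_k)>2r_k$, so $g_k=0$ on $B(x,r_k)$. Consequently,
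\begin{equation}\label{E:stable}
f_k=f_{k_0}\quad\text{on }B(x,5r_k)\text{ for all }k\geq k_0.
\end{equation}
Together with \eqref{E:tails} and $\Lip f_{k_0}(x)<\infty$, this gives $\lip f(x)<\infty$. It remains to see that $x\notin A$. If $x$ were in $A$, then $\Lip f_{k_0}(x)=0$ and \eqref{E:stable} would give $\osc(f_k,B(x,5r_k))\leq r_k$ for large $k$. Any $z\in N_k\cap B(x,r_k)$ would then belong to $S_k$, contradicting $\dist(x,S_k)>2r_k$.
\end{proof}

We can now prove the results stated in Section~2.

\begin{proof}[Proof of Theorem~\ref{T:main}]
Lemma~\ref{L:construct} shows that (b) implies (a). Assume (a). The inclusion $A\subseteq G$ is obvious, and the Borel classes are given by (F1). Suppose that $\abs{I\setminus G}=0$ for an interval $I$ and that $D=A\cap I$ is countable. Lemma~\ref{L:escape}, with $d=1$ and $W$ the interior of $I$, yields a point of $A\cap I$ outside $D$, which is absurd.
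\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:conj}]
Necessity is (F1). Let $A$ be $F_{\sigma\delta}$, and let $W$ be the union of all open intervals that meet $A$ in a countable set. Countably many of these intervals cover $W$, so $A\cap W$ is countable and lies in a $G_\delta$ null set $N$. The set $G=W^c\cup N$ is $G_\delta$ and contains $A$. If $I$ is an interval with $\abs{I\setminus G}=0$, then $\abs{I\cap W}=0$. As $W$ is open, it misses the interior of $I$, and so $A\cap I$ is uncountable. Theorem~\ref{T:main} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:monotone}]
The converse statement follows from (F1) and the almost everywhere differentiability of monotone functions.

For the construction, write $G=\bigcap_{n\in\N}O_n$ with $O_n$ open, and take $\phi$ from Lemma~\ref{L:phi}. We choose open sets $U_1\supseteq U_2\supseteq\dotsb$ with $G\subseteq U_n\subseteq O_n$ and $\abs{U_n}\leq4^{-n}$ such that, for compact intervals $V$,
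\begin{equation}\label{E:thin}
\abs{V\cap U_{n+1}}\leq4^{-n}\abs V\qquad\text{if }V\not\subseteq U_n.
\end{equation}
The set $U_1$ exists because $\abs G=0$. Given $U_n$, write it as a union of nonoverlapping compact intervals $J$ with $\abs J\leq\dist(J,U_n^c)$ and with endpoints in the dense set $G^c$. Cover each $G\cap J$ by an open subset of $J\cap O_{n+1}$ of measure at most $4^{-n-1}\abs J$, and let $U_{n+1}$ be the union of these open sets. If $V\not\subseteq U_n$, then every $J$ meeting $V$ has $\abs J\leq\abs V$, so it lies in the interval concentric with $V$ of length $3\abs V$. This gives \eqref{E:thin}.

For a component $I$ of $U_n$, define $\psi$ on $I\setminus U_{n+1}$ to be the constant
\[
m_n(I)=\begin{cases}n+1&\text{if $n$ is odd},\\ \inf_{y\in I}\phi(y,n)&\text{if $n$ is even}.\end{cases}
\]
Let $\psi=0$ on the remaining set $U_1^c\cup G$. Then $0\leq\psi\leq n+1$ outside $U_{n+1}$, so $\int_\R\psi\leq\sum_{n\geq1}(n+1)4^{-n}<1$. Hence $f(x)=\int_{-\infty}^x\psi$ defines a nondecreasing absolutely continuous function $f\colon\R\to[0,1]$. If $V\not\subseteq U_n$, then \eqref{E:thin} applies to all indices $k\geq n$, and
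\begin{equation}\label{E:psitail}
\int_{V\cap U_{n+1}}\psi\leq\sum_{k\geq n}(k+2)4^{-k}\abs V\leq2\abs V.
\end{equation}

If $x\notin G$, choose $n$ with $x\notin U_n$. By \eqref{E:psitail}, $\osc(f,V)\leq(n+3)\abs V$ for every compact interval $V$ containing $x$. Thus $\Lip f(x)<\infty$.

Let $x\in G$, and let $I_n$ be the component of $U_n$ containing $x$. Applied to $V=\overline B(x,\dist(x,U_n^c))$, the estimates \eqref{E:thin} and \eqref{E:psitail} give
\[
\tfrac34m_n(I_n)\abs V\leq\osc(f,V)\leq(m_n(I_n)+2)\abs V.
\]
The odd indices show that $\Lip f(x)=\infty$. If $x\notin A$, the even indices show that $\lip f(x)<\infty$.

Finally, let $x\in A$ and $y\in I_1\setminus\{x\}$. Let $V$ be the compact interval with endpoints $x$ and $y$, and let $n$ be the largest index with $V\subseteq I_n$. Then $n\to\infty$ as $y\to x$. Since $V\not\subseteq U_{n+1}$, we have $\abs{V\setminus U_{n+2}}\geq\frac34\abs V$. At each point of $V\setminus U_{n+2}$, the value of $\psi$ is $m_k(I)$ for some $k\in\{n,n+1\}$ and some component $I\subseteq I_n$ of $U_k$. By Lemma~\ref{L:phi}(i) and \eqref{E:inf},
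\[
m_k(I)\geq\inf_{z\in I_n}\phi(z,k)\geq\phi(x,n)-2.
\]
Hence $(f(y)-f(x))/(y-x)\geq\frac34(\phi(x,n)-2)$, which tends to infinity as $y\to x$. Thus $f'(x)=\infty$, and in particular $\lip f(x)=\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:counter}]
If $\Gamma_d\subseteq l_f^\infty$, then Lemma~\ref{L:escape} with $W=\R^d$ and $D=\Q$ gives a point of $l_f^\infty$ with no rational coordinate. For $d\geq2$, this point is not in $\Gamma_d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:metric}]
We verify the hypothesis of Lemma~\ref{L:bumps}. Let $V$ be nonempty and open. We first find distinct $z,z'\in V$ such that, with $r=\rho(z,z')$,
\begin{equation}\label{E:sparse}
B(z,r)\subseteq V\quad\text{and}\quad\HH^1(A\cap B(z,r))<r.
\end{equation}
In case (b), take $z\in V$, outside the closure of $A$ if $A$ is nowhere dense, and any $z'\neq z$ sufficiently close to $z$. In case (a), take a closed cube $Q\subseteq V$, of side $s$ say, with $\HH^1(A\cap Q)<\infty$. It contains $n^d$ disjoint open balls of radius $r=s/(2n)$. One of them meets $A$ in a set of measure at most $n^{-d}\HH^1(A\cap Q)$. As $d\geq2$, this is less than $r$ for large $n$. Let $z$ be the centre of that ball and $z'$ a point of its boundary.

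The map $\rho(z,\cdot)$ is $1$-Lipschitz, so by \eqref{E:sparse} the image of $A\cap B(z,r)$ has outer measure less than $r$. Hence there is a compact set $T\subseteq(0,r)$ of positive measure such that $\rho(z,a)\notin T$ for all $a\in A$. The function
\[
b(x)=\frac{\abs{T\cap[\rho(z,x),\infty)}}{\abs T}
\]
is Lipschitz, takes values in $[0,1]$, vanishes outside $B(z,r)$, and satisfies $b(z)=1$ and $b(z')=0$. Since $T$ is closed, $b$ is constant near every point of $A$. Lemma~\ref{L:bumps} now gives the required function.
\end{proof}

\end{document}
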